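\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\Large\bf Spectral monodromy beyond the Diophantine tori}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study semiclassical operators $P+i\ep Q$ with two degrees of freedom, where $P$ is selfadjoint and the principal symbols commute. Their spectral monodromy was defined by Q.~S.~Phan for analytic operators and $h\ll\ep=\cO(h^\delta)$, from the spectrum near a Cantor family of tori.

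We first determine when the Cantor set can be dispensed with. The whole spectrum over the regular values is a deformed lattice if $\ep\gg h^{1/2}$ for analytic operators, if $\ep\gg h$ for smooth operators with vanishing subprincipal symbol, and if $\ep\gtrsim1/\log(1/h)$ for arbitrary smooth operators. We then show, under a weak twist condition and without analyticity, that the spectrum determines the classical monodromy for all $h^N\le\ep\le1$. Examples show that these four lower bounds on $\ep$ are optimal.

\medskip\noindent
{\bf Keywords:} non-selfadjoint operator, integrable system, monodromy, Bohr--Sommerfeld rule, resonant torus.
\end{abstract}

\section{Introduction}

\subsection{General framework}

The monodromy of an integrable system obstructs the existence of global action variables \cite{Du}. V\~u Ng\d{o}c \cite{VN} showed that it can be read from the joint spectrum of commuting operators, which is locally a deformed lattice (see also \cite{DHV}). We are concerned with reading it from the spectrum of one non-selfadjoint operator
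$$P_\ep=P+i\ep Q,\qquad \{p,q\}=0,$$
in dimension two. Here $P$ is selfadjoint, and the principal symbols $p,q$ are real.

\subsection{Monodromy of $P+i\ep Q$}

Phan \cite{Ph1} defined a linear spectral monodromy for $P_\ep$ and identified it with the adjoint of the classical monodromy. He assumes that $P,Q$ are analytic, that the frequency ratio of $p$ is not constant, and that $h\ll\ep=\cO(h^\delta)$. The spectrum is used only in windows of size $h^\delta\times\ep h^\delta$ attached to Diophantine tori, and he leaves open whether the expansion of the eigenvalues holds in a whole domain. His later papers \cite{Ph2,Ph3,Ph4} allow $\{p,q\}\ne0$ and nearly integrable $p$, still by means of such windows.

The windows come from Hitrik, Sj\"ostrand and V\~u Ng\d{o}c \cite{HSV}. For analytic operators, they describe the spectrum near Diophantine tori when $h^N\le\ep=\cO(h^\delta)$, and when $h^{1/3-\delta}<\ep\le\ep_0$. Lattices filling a whole domain are known for analytic operators in two situations: when $\ep$ is fixed, by Melin and Sj\"ostrand \cite{MS}, and when the flow of $p$ is periodic, by Hitrik and Sj\"ostrand \cite{HS1} and Sj\"ostrand \cite{Sj}. The works \cite{HS2,HS3} on rational tori concern flow averages of $q$ which vary along the torus, which does not happen when $\{p,q\}=0$.

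\subsubsection{The first case: all tori}

Theorem \ref{T1} describes every eigenvalue over the regular values of $(p,q)$, with no condition on the frequencies, in each of the following regimes.
\begin{center}
\begin{tabular}{l|l}
operators & range\\ \hline
smooth, subprincipal symbol of $P$ zero & $Ch\le\ep\le1$\\
analytic & $Ch^{1/2}\le\ep\le1$\\
smooth & $c/\log(1/h)\le\ep\le1$
\end{tabular}
\end{center}
The first line applies to Schr\"odinger operators $P$. Theorem \ref{T3} shows that none of the three scales can be lowered. So, in the setting of \cite{Ph1}, the spectrum is a lattice in whole domains when $\ep\gg h^{1/2}$, and this is false in general when $\ep=\cO(h^{1/2})$.

\subsubsection{The second case: Diophantine tori}

Below these thresholds, the lattice survives near Diophantine tori. Theorem \ref{T2} proves this for smooth operators and all $h^N\le\ep\le1$. It follows (Theorem \ref{T4}) that the main theorem of \cite{Ph1} holds in this whole range and without analyticity. The polynomial lower bound on $\ep$ is again optimal. Throughout, we keep from \cite{Ph1} the commutation of $p$ and $q$ and the connectedness of the fibres. We make no claim in the non-commuting setting of \cite{Ph2,Ph3,Ph4}.

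Several ideas are borrowed. Solving an eikonal equation of Cauchy--Riemann type by iteration comes from \cite{MS,Sj}. The use of a Diophantine torus as a barrier comes from \cite{HSV}. Exponential weights for the FBI transform are classical \cite{Ma}. The counterexamples use the mechanism of Hatano and Nelson \cite{HN}, and quasimodes of the kind found by Davies \cite{Da}. What lets us reach the thresholds is that the eikonal equation is solved on one torus at a time, and that the resulting conjugation is controlled by interpolation.

\section{Pseudo-differential operators and normal forms}

\subsection{Assumptions}

Let $M$ be $\R^2$ or a closed connected surface with a positive density. Let $m\ge1$ be an order function on $\R^4$ in the first case, and $m=\langle\xi\rangle^d$, $d>0$, in the second. We use the standard semiclassical calculus \cite{DS,Zw}.

Let $P,Q$ be classical $h$-pseudo-differential operators with Weyl symbols $p+hp_1+\cdots$ and $q+hq_1+\cdots$ in $S(m)$. We assume that $P$ is formally selfadjoint and that $q$ is real. Put $\Phi=(p,q)$, and let $U\subset\R^2$ be a connected open set satisfying the following.
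\begin{itemize}
\item[(H1)] Locally uniformly for $(E,F)\in U$, we have $|p-E|\ge m/C$ outside a compact subset of $T^*M$.
\item[(H2)] Each $c\in U$ is a regular value of $\Phi$, the fibre $\Lambda_c=\Phi^{-1}(c)$ is nonempty and connected, and $\{p,q\}=0$ on $\Phi^{-1}(U)$.
\end{itemize}
As in \cite{Ph1}, we call $P,Q$ \emph{analytic} in either of two situations. If $M=\R^2$, their symbols are holomorphic and $\cO(m)$ in a fixed tube around $\R^4$. If $M$ is compact, then $M$ and its density are analytic, and $P,Q$ are semiclassical differential operators whose coefficients are holomorphic and bounded in fixed complex neighbourhoods.

For $0<\ep\le1$ let $\chi(E,F)=E+i\ep F$. The domain of $P_\ep$ is the Sobolev space associated with $m$. By (H1), $P_\ep-z$ is Fredholm when $\chi^{-1}(z)$ lies in a compact subset of $U$ and $h$ is small. Its index is $0$, by deformation to $P-E$.

We write $\Psi_c$ for the compactly microlocalized operators. The notation ``$B=\cO(a)$ in $\Psi_c$'' means that $B/a$ stays in a bounded set, with microsupport in a fixed compact set.

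\subsection{The torus model}

Near any point of $U$ there are action-angle coordinates
$$\kappa:\Phi^{-1}(\varphi(\cD))\to\T^2\times\cD,\qquad \Phi\circ\kappa^{-1}(x,\xi)=\varphi(\xi).$$
Here $\T=\R/2\pi\Z$, $\cD$ is a disc, and $\varphi=(\varphi_1,\varphi_2)$ is a diffeomorphism near $\overline\cD$. We take $2\pi\xi_j$ to be the integral of the Liouville form over the $j$-th basic cycle. Let $\nu\in\Z^2$ be the Maslov indices of these cycles, and put
$$\Gamma_h=h(\Z^2-\nu/4),\qquad e_\zeta(x)=(2\pi)^{-1}e^{ix\cdot\zeta/h}\quad(\zeta\in\Gamma_h).$$

We use the following fact \cite[Theorem 2.4]{HS1}. There is a compactly microlocalized Fourier integral operator $V$, from $L^2(M)$ to the Floquet space with basis $(e_\zeta)$, which quantizes $\kappa$, is microlocally unitary near $\T^2\times\overline\cD$, and transports Weyl symbols by $\kappa$ modulo $\cO(h^2)$. (In \cite{HS1}, $\kappa$ is taken analytic for simplicity. Modulo $\cO(h^\infty)$ the construction is the same for smooth $\kappa$.)

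The \emph{model symbol} of an operator $A$ is the symbol $\mathsf a$ of $VAV^*$ for the left quantization, $\Op(\mathsf a)e_\zeta=\mathsf a(\cdot,\zeta)e_\zeta$. That of $P_\ep$ is
\begin{equation}\label{model}
\mathsf p=p_\ep(\xi)+hb(x,\xi)+\cO(h^2),\qquad p_\ep=\varphi_1+i\ep\varphi_2,\quad b=(p_1+i\ep q_1)\circ\kappa^{-1}.
\end{equation}
We write $\langle f\rangle$ for the mean of $f$ in $x$. We fix a disc $\cD'\Subset\cD$, and put $v_\zeta=V^*e_\zeta/\|V^*e_\zeta\|$ for $\zeta\in\Gamma_h\cap\cD'$.

\subsection{From a normal form to the spectrum}

\begin{lemm}\label{L1}
Let $A$ be a closed operator such that $A-z$ is Fredholm of index $0$ on an open set $\Omega\supset\{|z-z_0|\le d/2\}$. Let $v$ be a unit vector in the domains of $A$ and $A^*$. Suppose that
$$a:=\|(A-z_0)v\|\le d/10,\qquad\|(A-z_0)^*v\|\le d/2,$$
and that $\|(A-z)u\|\ge d\|u\|$ for $z\in\Omega$ and $u\perp v$. Then the spectrum of $A$ in $\Omega$ is one algebraically simple eigenvalue $\lambda$, and $|\lambda-z_0|\le4a$.
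\end{lemm}

\begin{proof}
Let $A_0u=Au-\langle u,v\rangle(A-z_0)v$. On $\mathbb Cv\oplus v^\perp$,
$$A_0=\begin{pmatrix}z_0&\beta\\0&A'\end{pmatrix},\qquad\|\beta\|\le d/2.$$
For $z\in\Omega$, the operator $A'-z$ has index $0$ and is bounded below by $d/2$. So it is invertible, and $\|(A_0-z)^{-1}\|\le2/d+2/|z-z_0|$. Since $\|A-A_0\|=a$, the operator $A_0+\tau(A-A_0)-z$ is invertible when $0\le\tau\le1$, $z\in\Omega$ and $|z-z_0|>4a$. The rank of its Riesz projector on the circle $|z-z_0|=d/2$ does not depend on $\tau$, and equals $1$ at $\tau=0$.
\end{proof}

In the next statement $N$ is fixed, and $r_0>0$ is small and depends only on the chart and on $\cD'$.

\begin{prop}\label{P1}
Let $h^N\le\ep\le1$, $h^{1/4}\le r\le r_0$, $\theta\ge h$, $\zeta\in\Gamma_h\cap\cD'$ and $\ell\in C^1(\cD;\mathbb C)$. Suppose that $\widetilde P=P_\ep+B+R$ is similar to $P_\ep$, and that, with fixed constants:
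\begin{itemize}
\item[(i)] $\|\chi^{-1}\circ\ell-\varphi\|_{C^1(\cD)}=\cO(\theta r)$;
\item[(ii)] $B=\cO(\theta r)$ in $\Psi_c$, $\|B-B^*\|=\cO(\theta\ep r)$ and $\|R\|=\cO(\theta\ep h)$;
\item[(iii)] the model symbol $\mathsf a$ of $P_\ep+B$ satisfies, for $|\alpha|\le5$ and $|\varphi(\xi)-\varphi(\zeta)|\le12r$,
$$\partial_x^\alpha\big(\mathsf a(x,\xi)-\ell(\xi)\big)=\cO\big(\theta\ep(h+|\xi-\zeta|)\big).$$
\end{itemize}
If $\theta$ is small enough, the spectrum of $P_\ep$ in the cell $\Omega_\zeta=\ell\big(\zeta+h(-\frac23,\frac23)^2\big)$ is one simple eigenvalue $\lambda_\zeta$, and
$$|\lambda_\zeta-\ell(\zeta)|\le4\|(\widetilde P-\ell(\zeta))v_\zeta\|=\cO(\theta\ep h).$$
\end{prop}

\begin{proof}
Put $A=P_\ep+B$. On functions whose frequencies lie in the region of (iii),
\begin{equation}\label{four}
\Op(\mathsf a)=\ell(hD_x)+\sum_{k\in\Z^2}e^{ik\cdot x}\mathsf e_k(hD_x),\qquad|\mathsf e_k(\xi)|\le C\theta\ep(h+|\xi-\zeta|)\langle k\rangle^{-5}.
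\end{equation}
Hence $(\widetilde P-\ell(\zeta))v_\zeta$ and $(\widetilde P-\ell(\zeta))^*v_\zeta$ are $\cO(\theta\ep h)$. For the adjoint, the frequencies outside that region contribute $\cO(h^\infty)$. By (i), $\chi^{-1}\circ\ell$ is uniformly bi-Lipschitz, so $\Omega_\zeta$ contains a disc of radius $c\ep h$ around $\ell(\zeta)$. By Lemma \ref{L1} it is enough to prove, for $z=E+i\ep F\in\Omega_\zeta$ and $u\perp v_\zeta$, that
\begin{equation}\label{goal}
\ep h\|u\|\le C\mathcal E,\qquad\mathcal E:=\|(A-z)u\|+\theta\ep h\|u\|.
\end{equation}
Terms $\cO(h^\infty)\|u\|$ are absorbed in $\mathcal E$. Note that $|(E,F)-\varphi(\zeta)|\le r/2$.

\emph{Cutoffs.} We use the calculus in which each derivative costs $1/r$. Its small parameter is $h/r^2\le h^{1/2}$. Put $y=(\Phi-\varphi(\zeta))/r$. Take $f\in C_0^\infty((-4,4))$ equal to $1$ on $[-3,3]$, let $f_\pm=(1-f)1_{\R_\pm}$, and put
$$a_0=f(y_1)f(y_2),\qquad a_\pm=f(y_1)f_\pm(y_2),\qquad\tilde a=f(y_1/2)f(y_2/2).$$
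The fibres are connected, so the support of $\tilde a$ lies in the chart, where these symbols are functions of $\xi$. With $\Op_M$ a quantization on $M$, define
$$X_0=V^*a_0(hD_x)V,\qquad X_\pm=V^*(a_\pm\tilde a)(hD_x)V+\big(1-V^*\tilde a(hD_x)V\big)\Op_M(a_\pm).$$
Each $X_j$ is microlocalized in the support of $a_j$, and is a Fourier multiplier of the model in $\{|y|_\infty<6\}$. Moreover $X_\pm=1$ microlocally in $\{|y_1|<3,\ \pm y_2>4\}$. Thus $X_\infty=1-X_0-X_+-X_-$ is microlocalized in $\{|y_1|\ge3\}$.

\emph{The elliptic region.} On $\{|y_1|\ge2\}$ we have $|p-E|\ge r$. By (ii) and (H1), $A-z$ has a parametrix there of norm $\cO(1/r)$. Therefore
\begin{equation}\label{ell}
r\|Yu\|\le C\mathcal E
\end{equation}
for every $Y$ of order zero microlocalized in $\{|y_1|\ge3\}$, in particular for $X_\infty$.

\emph{Commutators.} For $j\in\{0,+,-\}$, the commutator $[A,X_j]$ is $\cO(h/r^2)$. It is microlocalized in $\{|y|_\infty\le4\}\cup\{3\le|y_1|\le4\}$. Let $X'=V^*a'(hD_x)V$, where $a'=1$ for $|y|_\infty\le5$ and $a'$ is supported in $|y|_\infty<6$.

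A multiplier $g(hD_x)$ commutes with $\ell(hD_x)$, and
$$[e^{ik\cdot x},g(hD_x)]=e^{ik\cdot x}\big(g(hD_x)-g(hD_x+hk)\big).$$
Our multipliers have Lipschitz constant $\cO(1/r)$, so (\ref{four}) gives $\|[A,X_j]X'\|=\cO(\theta\ep h)$. To $[A,X_j](1-X')$ we apply (\ref{ell}), using $h/r^3\le1$. It follows that
$$\|(A-z)X_ju\|\le C\mathcal E.$$

\emph{The two sides of the torus.} On the support of $a_\pm$ we have $\pm(q-F)\ge5r/2$. Since $P$ is symmetric and $h/r^2\ll r$, the sharp G\aa rding inequality and (ii) give
$$\pm\im\langle(A-z)X_\pm u,X_\pm u\rangle\ge\ep r\|X_\pm u\|^2-\cO(h^\infty)\|u\|^2.$$
Hence $\ep r\|X_\pm u\|\le C\mathcal E$.

\emph{Near the torus.} The function $w=a_0(hD_x)Vu$ is orthogonal to $e_\zeta$. For $\xi\in\Gamma_h\cap\cD$ with $\xi\ne\zeta$, we have $|\xi-\zeta|\ge h$ and $|\ell(\xi)-z|\ge c\ep|\xi-\zeta|$. By (\ref{four}),
$$\|(\Op(\mathsf a)-z)w\|\ge(c-C\theta)\ep\big\|\,|hD_x-\zeta|w\big\|\ge c'\ep h\|w\|.$$
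Hence $\ep h\|X_0u\|\le C\mathcal E$. Adding the estimates for the four pieces gives (\ref{goal}).
\end{proof}

\subsection{Action by conjugation}

\begin{lemm}\label{L2}
Let $G_0=\cO(1)$ in $\Psi_c$ and $L\in\mathbb N$. Suppose either that $1\le s\le C\log(1/h)$, or that $P,Q$ are analytic and $1\le s\le c_0h^{-1/2}$ with $c_0$ small enough. Then there is $G$ with $G-sG_0=\cO(h^L)$ in $\Psi_c$ such that, for all large fixed $J$,
\begin{equation}\label{conj}
e^{-G}P_\ep e^G=\sum_{j<J}\frac{(-1)^j}{j!}\ad_G^jP_\ep+R,\qquad\|R\|=\cO(h^L).
\end{equation}
In the first case one can take $G=sG_0$.
\end{lemm}

\begin{proof}
The operator $G$ maps $L^2$ into the domain of $P_\ep$, and $\ad_G^jP_\ep=\cO((sh)^j)$ in $\Psi_c$ for $j\ge1$. By Taylor's formula, we must bound $e^{-\tau G}(\ad_G^JP_\ep)e^{\tau G}$ for $0\le\tau\le1$. In the first case $\|e^{\pm\tau G}\|\le h^{-C}$, and we are done. We turn to the analytic case.

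\emph{Wave packets.} On $\R^2$, for $\rho=(y,\xi)\in Z:=\R^4$, let
$$u_\rho(x)=(\pi h)^{-1/2}e^{i\xi\cdot(x-y)/h-|x-y|^2/2h}.$$
If $M$ is compact, choose finitely many analytic charts, and real Gevrey-2 functions $\beta_j$ supported in them with $\sum\beta_j^2=1$. Let $Z$ consist of one copy of $\R^4$ for each chart. For $\rho$ in the $j$-th copy, $u_\rho$ is $\beta_j$ times the above packet, viewed as a half-density in that chart. In both cases $Tu(\rho)=\langle u,u_\rho\rangle$ defines an isometry into $L^2(Z,(2\pi h)^{-2}d\rho)$. Put $\Pi=TT^*$.

For $g\in C_0^\infty(T^*M)$, define $\tilde g\in C_0^\infty(Z)$ as follows. On $\R^2$ it is $g$. On the $j$-th copy it is $g$ times a cutoff in the chart, equal to $1$ on a compact neighbourhood $K_j$ of the support of $\beta_j$. Then $T^*\tilde gT$ is a sum of anti-Wick operators, and lies in $\Psi_c$ with principal symbol $g$. By successive corrections we find $g$, bounded in $C_0^\infty$, with $T^*\tilde gT-G_0=\cO(h^{L+1})$ in $\Psi_c$. We take $G=sT^*\tilde gT$.

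\emph{A kernel estimate.} Let $Z_0\subset Z$ be a fixed compact set containing the support of $\tilde g$, and let $A\in\{1,P_\ep,P_\ep^*\}$. We claim that
\begin{equation}\label{ker}
h^{-2}\,|\langle Au_\rho,u_{\rho'}\rangle|\,e^{5s|\tilde g(\rho)-\tilde g(\rho')|},\qquad(\rho,\rho')\in Z_0\times Z,
\end{equation}
has uniformly bounded integrals in each variable separately.

On $\R^2$, let $a$ be the Weyl symbol of $A$, $\bar\rho=(\rho+\rho')/2$, and $\sigma$ the symplectic form with the appropriate sign. Then
$$|\langle Au_\rho,u_{\rho'}\rangle|=(\pi h)^{-2}\Big|\int a(X)e^{-|X-\bar\rho|^2/h+i\sigma(X,\rho-\rho')/h}\,dX\Big|.$$
An imaginary shift of the contour of length $\sqrt h$ bounds this by $Cm(\bar\rho)e^{-|\rho-\rho'|/\sqrt h}$. The claim follows for small $c_0$.

Now let $M$ be compact, with $\rho=(y,\xi)$ in the $j$-th copy and $\rho'=(y',\xi')$ in the $l$-th. Suppose that $y\notin K_j$, or $y'\notin K_l$, or that $y$ and $y'$ are at least a fixed small distance apart in $M$. Then the Gaussians and five integrations by parts give the bound $\cO(e^{-c/h}\langle\rho'\rangle^{-5})$, which suffices.

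Otherwise, express $\rho$ in the $l$-th chart. Then
$$|\tilde g(\rho)-\tilde g(\rho')|\le C\min(1,|y-y'|+|\xi-\xi'|),$$
and, up to a constant phase,
$$\langle Au_\rho,u_{\rho'}\rangle=h^{-1}\int e^{i(\xi-\xi')\cdot x/h}a(x)e^{iS(x)/h}\,dx.$$
Here $a$ is compactly supported and bounded in the Gevrey-2 class, and $S$ is holomorphic and bounded near its support. With $\delta(x)=|x-y|+|x-y'|$, we have $\im S\ge c\delta^2$ and $|S'|\le C\delta$ at real points. So $|e^{iS/h}|\le Ce^{-c\delta(x)^2/2h}$ on the complex polydisc of radius $\sqrt h$ around $x$. For $|\alpha|\le h^{-1/2}$ we have $\alpha!^2\le\alpha!\,h^{-|\alpha|/2}$, and Cauchy's inequalities give
$$|\partial^\alpha(ae^{iS/h})|\le C^{1+|\alpha|}\alpha!\,h^{-|\alpha|/2}e^{-c\delta^2/2h}.$$
Integrating by parts $k\le h^{-1/2}$ times, we obtain
$$|\langle Au_\rho,u_{\rho'}\rangle|\le C\big(Ck\sqrt h/|\xi-\xi'|\big)^ke^{-c'|y-y'|^2/h}.$$
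Take $k=\lfloor c''\min(1,|\xi-\xi'|)/\sqrt h\rfloor$ with $c''$ small. The bound becomes
$$C\langle\xi-\xi'\rangle^{-5}\exp\big(-c''\min(1,|\xi-\xi'|)/\sqrt h-c'|y-y'|^2/h\big),$$
and the claim follows for small $c_0$.

\emph{Interpolation.} Let $W_\tau$ be multiplication by $e^{\tau s\tilde g}$. By (\ref{ker}) and Schur's test, $W_{-\tau}XW_\tau$ is uniformly bounded for $0\le\tau\le4$ when $X$ is one of
$$\Pi,\qquad s[\Pi,\tilde g],\qquad TP_\ep T^*\tilde g,\qquad\tilde g\,TP_\ep T^*.$$
For $\Pi$, apply the test to $W_{-\tau}\Pi W_\tau-\Pi$, whose kernel vanishes unless one of the two points lies in $Z_0$.

Put $\mathcal U=W_{-\tau}Te^{\tau G}$, $\mathcal V=e^{-\tau G}T^*W_\tau$ and $\mathcal C=W_{-\tau}s[\Pi,\tilde g]W_\tau$. Since $\Pi T=T$, we have $\partial_\tau\mathcal U=\mathcal C\mathcal U$ and $\partial_\tau\mathcal V=\mathcal V\mathcal C$. By Gronwall's lemma, $\mathcal U$ and $\mathcal V$ are uniformly bounded.

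Let $H=T(\ad_G^JP_\ep)T^*$. Then $\|H\|=\cO(s^Jh^J)$. Expanding the commutators as products of the operators above and of $\tilde g$ gives $\|W_{-4}HW_4\|=\cO(s^J)$. We apply the three lines theorem to $\tau\mapsto e^{-\tau s\re\tilde g}He^{\tau s\re\tilde g}$. For $0\le\tau\le1$ it gives
$$\|W_{-\tau}HW_\tau\|=\cO(s^Jh^{3J/4})=\cO(h^{J/4}).$$
Finally $e^{-\tau G}(\ad_G^JP_\ep)e^{\tau G}=\mathcal V(W_{-\tau}HW_\tau)\mathcal U$, so any $J\ge4L$ will do.
\end{proof}

\section{Spectral asymptotics}

\subsection{The complete lattice}

\begin{theo}\label{T1}
Assume (H1), (H2), $0<\ep\le1$, and one of the following, which also defines $\eta$:
\begin{itemize}
\item[(a)] $p_1$ is constant on each torus $\Lambda_c$, $c\in U$, and $\eta=h/\ep$;
\item[(b)] $P,Q$ are analytic, and $\eta=h/\ep^2$;
\item[(c)] $\ep\log(1/h)\ge c_1$ for a fixed $c_1>0$, and $\eta=h/\ep^2$.
\end{itemize}
Let $n\ge0$ be an integer and let $K\subset\varphi(\cD')$ be compact. There is $\eta_0>0$ such that, for $\eta\le\eta_0$, there is a smooth function on $\cD$,
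\begin{equation}\label{Pn}
P^{(n)}=p_\ep+h\langle b\rangle+r_n,\qquad\partial_\xi^\alpha r_n=\cO(\eta^2\ep^{2-|\alpha|}),
\end{equation}
with the following property. The operator $P_\ep$ has distinct simple eigenvalues
$$\lambda_\zeta=P^{(n)}(\zeta)+\cO(\ep h\eta^{n+1}),\qquad\zeta\in\Gamma_h\cap\cD',$$
and they exhaust its spectrum in $\chi(K)$.
\end{theo}

\begin{rema}
Since $p_1$ is real, (\ref{Pn}) gives
\begin{equation}\label{C1}
\|\chi^{-1}\circ P^{(n)}-\varphi\|_{C^1}=\cO(h+\eta^2).
\end{equation}
So the rescaled eigenvalues $\chi^{-1}(\lambda_\zeta)$ form a deformed lattice, and are $ch$-separated. If $\eta\le h^\delta$ for some $\delta>0$, the theorem gives them modulo any power of $h$.
\end{rema}

\begin{proof}
Put $s=1$ in case (a), $s=1/\ep$ otherwise, and $t=sh$. In all cases
$$t=\eta\ep,\qquad t^2\le h\le t,\qquad h(b-\langle b\rangle)=\cO(\ep t)\ \text{ in }C^\infty.$$

\emph{The eikonal equation.} Let $\zeta\in\cD$. Since $d\varphi$ is invertible, $|k\cdot p_\ep'(\zeta)|\ge c\ep|k|$ for $k\in\Z^2$. Define
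$$\mathcal Kf=\sum_{k\ne0}\frac{k}{k\cdot p_\ep'(\zeta)}\hat f(k)e^{ik\cdot x}.$$
Then $\mathcal Kf$ is the gradient of a function on $\T^2$, and $p_\ep'(\zeta)\cdot\mathcal Kf=f-\langle f\rangle$. The multiplier defining $\partial_\zeta^\alpha\mathcal K$ is $\cO(\ep^{-1-|\alpha|})$. Consider the equation
\begin{equation}\label{eik}
w=-\mathcal K\big(hb(\cdot,\zeta)+\tfrac12p_\ep''(\zeta)(w,w)\big).
\end{equation}
We solve it in the Banach algebra with norm $\sum_k(1+\delta_j|k|)^j|\hat f(k)|$. For each $j$, choose $\delta_j>0$ so small that the norm of $h(b-\langle b\rangle)$ is at most $C\ep t$, with $C$ independent of $j$. The right side of (\ref{eik}) then maps a ball of radius $C't$ to itself, with Lipschitz constant $\cO(t/\ep)=\cO(\eta)$. So for small $\eta$ there is a unique small solution $w_0$, the same for all $j$. Differentiating (\ref{eik}) in $\zeta$ gives, by induction,
\begin{equation}\label{w}
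\partial_\zeta^\alpha w_0=\cO(t\ep^{-|\alpha|})\quad\text{in }C^\infty(\T^2).
\end{equation}

\emph{Higher corrections.} For a gradient $w$, put
$$\mathcal F(w)=\sum_{|\alpha|\le n+2}\frac1{\alpha!}\partial_\xi^\alpha\mathsf p(x,\zeta)\,(hD_x+w)^\alpha1=p_\ep(\zeta)+p_\ep'(\zeta)\cdot w+\mathcal N(w).$$
If $w,w'=\cO(t)$ in $C^\infty$, then (\ref{model}) and $t^2\le h\le t$ give
$$\mathcal N(w)=hb+\tfrac12p_\ep''(\zeta)(w,w)+\cO(ht).$$
Moreover, each $C^j$ norm of $\mathcal N(w)-\mathcal N(w')$ is at most $Ct\|w-w'\|_{C^{j+n+1}}$.

Define $w_{j+1}=-\mathcal K\mathcal N(w_j)$. Then $w_1-w_0=\cO(ht/\ep)=\cO(h\eta)$, and by induction $w_{j+1}-w_j=\cO(h\eta^{j+1})$. Each $w_j$ satisfies (\ref{w}). Put $P^{(n)}(\zeta)=\langle\mathcal F(w_n)\rangle$. Since $\langle w_n\rangle=0$, (\ref{Pn}) follows from (\ref{w}).

For $n\ge1$, the function $\mathcal F(w_n)$ differs from $\mathcal N(w_n)-\mathcal N(w_{n-1})$ by a constant. For $n=0$, it differs from a constant by $\cO(ht)$. In both cases
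\begin{equation}\label{res}
\mathcal F(w_n)=P^{(n)}(\zeta)+\cO(\ep h\eta^{n+1})\quad\text{in }C^\infty(\T^2).
\end{equation}

\emph{Conjugation.} Now let $\zeta\in\Gamma_h\cap\cD'$, and write $w_n=\phi'$ with $\phi=\cO(t)$. Fix $\psi\in C_0^\infty(\cD)$ equal to $1$ near $\overline{\cD'}$. Apply Lemma \ref{L2}, with $L$ large, to
$$G_0=V^*\Op\big(i\phi(x)\psi(\xi)/t\big)V.$$
This is allowed: $s=\cO(\log(1/h))$ in cases (a) and (c), and $s=(\eta/h)^{1/2}$ in case (b). We get
$$\widetilde P=e^{-G}P_\ep e^G=P_\ep+B+R,\qquad B=\cO(t)\ \text{ in }\Psi_c.$$

Where $\psi=1$, the model of $G$ is multiplication by $i\phi/h$, up to $\cO(h^L)$. In the expansion of the terms of (\ref{conj}), each $\xi$-derivative falling on $\mathsf p$ brings a factor $\cO(t)$. So, modulo $\cO(t^{n+3})$, the model symbol $\mathsf a$ of $P_\ep+B$ at $\xi=\zeta$ depends only on the Taylor polynomial of $\mathsf p$ of order $n+2$ at $\zeta$. For this polynomial the commutator series terminates, and replaces $hD_x$ by $hD_x+\phi'$. Since $t^{n+3}\le\ep h\eta^{n+1}$, (\ref{res}) gives
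\begin{equation}\label{qm}
\mathsf a(\cdot,\zeta)=P^{(n)}(\zeta)+\cO(\ep h\eta^{n+1})\quad\text{in }C^\infty(\T^2).
\end{equation}
Also, $\partial_\xi(\mathsf a-p_\ep)$ and $\partial_\xi(P^{(n)}-p_\ep)$ are $\cO(t)=\cO(\eta\ep)$, with all $x$-derivatives.

Together with (\ref{C1}), this verifies the hypotheses of Proposition \ref{P1} with $\ell=P^{(n)}$, $\theta=\eta$, and $r$ small and fixed. By (\ref{qm}), the eigenvalue in $\Omega_\zeta$ is $P^{(n)}(\zeta)+\cO(\ep h\eta^{n+1})$. These eigenvalues are distinct, because the points $P^{(n)}(\zeta)$ are $c\ep h$-separated. By (\ref{C1}), the cells $\Omega_\zeta$ cover $\chi(K)$.
\end{proof}

\subsection{Birkhoff normal form near a Diophantine torus}

A value $c=\varphi(\xi_c)$ is \emph{Diophantine} if, for some $C,d$, we have $|k\cdot\varphi_1'(\xi_c)|\ge C^{-1}|k|^{-d}$ for all $k\in\Z^2\setminus\{0\}$.

\begin{theo}\label{T2}
Assume (H1) and (H2), and let $c=\varphi(\xi_c)$, $\xi_c\in\cD'$, be Diophantine. There is a function
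$$P^{(\infty)}(\xi,\ep;h)\sim p_\ep(\xi)+\sum_{j\ge1}h^jp^{(j)}(\xi,\ep)\quad\text{in }C^\infty(\cD\times[0,1]),$$
real for $\ep=0$, with the following property. Fix $N$ and $0<\delta<1$. For small $h$ and all $h^N\le\ep\le1$, the operator $P_\ep$ has distinct simple eigenvalues
$$P^{(\infty)}(\zeta,\ep;h)+\cO(h^\infty),\qquad\zeta\in\Gamma_h,\ |\zeta-\xi_c|\le h^\delta.$$
They exhaust its spectrum in $\{z:|\chi^{-1}(z)-c|\le h^\delta/C\}$.
\end{theo}

\begin{proof}
For $0\le\ep\le1$ we have $|k\cdot p_\ep'(\xi_c)|\ge|k\cdot\varphi_1'(\xi_c)|$. Let $f(x,\xi,\ep)$ be smooth. Taylor expansion at $\xi_c$, Fourier series in $x$ and Borel's lemma give a smooth $g$, compactly supported in $\xi\in\cD$, with
\begin{equation}\label{coh}
p_\ep'(\xi)\cdot\partial_xg+f=\langle f\rangle+\cO(|\xi-\xi_c|^\infty).
\end{equation}
If $f$ is real for $\ep=0$, then $g$ can be chosen real for $\ep=0$.

Let $G=V^*\Op^w(ig)V$, where $\Op^w$ is the Weyl quantization and $g\sim\sum_{j\ge0}h^jg_j$. In the Weyl symbol of $\sum_j(-1)^j\ad_G^jP_\ep/j!$ in the model, the coefficient of $h^{j+1}$ is $p_\ep'\cdot\partial_xg_j+f_j$. Here $f_j$ is determined by $g_0,\dots,g_{j-1}$. We choose the $g_j$ successively by (\ref{coh}) and put $p^{(j+1)}=\langle f_j\rangle$. By induction, the $f_j$ and $g_j$ are real for $\ep=0$, since $P$ is symmetric and the corresponding partial sums of $G$ are skew-adjoint. We take the asymptotic sums $g$ and $P^{(\infty)}$ real for $\ep=0$.

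By Lemma \ref{L2} with $s=1$, for any $L$ we have $e^{-G}P_\ep e^G=P_\ep+B+R$, where $\|R\|=\cO(h^L)$ and $B=\cO(h)$ in $\Psi_c$. The model symbol of $P_\ep+B$ is
$$P^{(\infty)}+\cO(h^L+|\xi-\xi_c|^\infty).$$
Both $B$ and $P^{(\infty)}$ are smooth in $\ep$, and at $\ep=0$ they are selfadjoint and real respectively. Hence $\|B-B^*\|=\cO(\ep h)$, and $\chi^{-1}\circ P^{(\infty)}=\varphi+\cO(h)$ in $C^1$.

For $|\zeta-\xi_c|\le h^\delta$ and large $L$, Proposition \ref{P1} applies with $\ell=P^{(\infty)}$, $r=h^{1/4}$ and $\theta=h^{1/2}$. It gives $\lambda_\zeta=P^{(\infty)}(\zeta)+\cO(h^L)$. These eigenvalues are distinct as before, and their cells cover the stated window.
\end{proof}

\section{Optimality of the regimes}

On $M=\T^2$ consider
\begin{equation}\label{ex}
P=-h^2\Delta-\cos x_2-\mu\cos x_1,\qquad Q=hD_{x_1},\qquad\mu=\cO(h).
\end{equation}
Hypotheses (H1) and (H2) hold with $U=\{|E-F^2|<1\}$. The frequency vector is $(2F,\omega_2(E-F^2))$, where $\omega_2>0$ is the frequency of the pendulum. So the frequency ratio is not constant on any open set. The torus over $0\in U$ is resonant.

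Below, a \emph{negligible} operator is one whose kernel is $\cO(h^\infty)$ in $C^\infty$. Adding one does not change the symbols.

\begin{theo}\label{T3}
Let $C_0>0$. For a suitable constant $a>0$ and all small $h$, the following hold.
\begin{itemize}
\item[(a)] If $\mu=ah^2$, so that $p_1=0$, and $0<\ep\le C_0h$, then $P_\ep$ has two distinct real eigenvalues of size $\cO(h)$, at distance $\cO(h^2)$ from each other.
\item[(b)] If $\mu=ah$ and $0<\ep\le C_0h^{1/2}$, then $P_\ep$ has at least $ch^{-1/2}$ distinct real eigenvalues of size $\cO(h)$.
\item[(c)] If $\mu=ah$ and $h^{1/2}\ll\ep(h)\ll1/\log(1/h)$, then after a negligible change of $Q$, the operator $P_\ep$ has a multiple real eigenvalue of size $\cO(h)$.
\item[(d)] If $\mu=0$ and $0<\ep(h)=\cO(h^\infty)$, then after a negligible selfadjoint change of $P$, the spectrum of $P_\ep$ in $\{\re z<1\}$ is real.
\end{itemize}
\end{theo}

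Parts (a), (b) and (c) are incompatible with a lattice of simple, $ch$-separated points near $0$. So the corresponding parts of Theorem \ref{T1} fail below their thresholds. Part (d) shows that Theorems \ref{T2} and \ref{T4} fail without the lower bound $\ep\ge h^N$.

\begin{lemm}\label{L3}
There is $c>0$ such that, for small $\hbar$ and $0\le\tau\le1/4$, the operator $(\hbar D_x)^2+i\tau\hbar D_x-\cos x$ on $\T$ has at least $c/\hbar$ distinct eigenvalues in $[-1,0]$.
\end{lemm}

\begin{proof}
Let $\mathsf D(E)$ be the Hill discriminant of $-\hbar^2f''-(\cos x)f=Ef$. The substitution $u=e^{\tau x/2\hbar}f$ shows that $E+\tau^2/4$ is an eigenvalue whenever $\mathsf D(E)=2\cosh(\pi\tau/\hbar)$.

Let $E_1<E_2<\cdots$ be the Dirichlet eigenvalues on $[-\frac12,2\pi-\frac12]$. By the min-max principle, with test functions supported in $[-\frac14,\frac14]$, at least $c'/\hbar$ of them lie in $[-1,-\frac{15}{16}]$. Take such an $E_n$, with eigenfunction $f$. Then
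$$\varrho=f'(2\pi-\tfrac12)/f'(-\tfrac12)$$
is a Floquet multiplier, so $\mathsf D(E_n)=\varrho+1/\varrho$. By Sturm's theorem, $\varrho$ has the sign $(-1)^n$.

Write $\hbar^2f''=Wf$, with $W=-\cos x-E_n$. On $[-\frac12,\frac12]$ we have $|W|\le\frac14$. Gronwall's lemma for $\hbar^2f'^2+f^2/4$ then gives
$$|f'(\tfrac12)|\le e^{1/2\hbar}|f'(-\tfrac12)|.$$
On $[\frac12,2\pi-\frac12]$ we have $W>0$, and $W\ge\frac14$ on $[\frac\pi2,\frac{3\pi}2]$. Comparison backwards from the zero of $f$ at $2\pi-\frac12$ gives
$$|f'(\tfrac12)|\ge\cosh(\pi/2\hbar)\,|f'(2\pi-\tfrac12)|.$$
Therefore $(-1)^n\mathsf D(E_n)\ge\frac12e^{1/\hbar}>2\cosh(\pi\tau/\hbar)$ for small $\hbar$. So $\mathsf D$ takes the required value between any two consecutive such $E_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $P_\ep=A_1+A_2$, where
$$A_1=(hD_{x_1})^2+i\ep hD_{x_1}-\mu\cos x_1,\qquad A_2=(hD_{x_2})^2-\cos x_2.$$
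By the one-dimensional Bohr--Sommerfeld rule, $A_2$ has eigenvalues $e<e'$ of size $\cO(h)$, with $e'-e\le C_1h$.

(a), (b). The operator $A_1/\mu$ is that of Lemma \ref{L3}, with $\hbar=h/\sqrt\mu$ and $\tau=\ep/\sqrt\mu$. For large $a$, we have $\tau\le1/4$ and $\hbar$ is as small as we wish. So $P_\ep$ has at least $c/\hbar\ge2$ distinct eigenvalues in $[e-\mu,e]$.

(c). Take $a=2C_1$ and $|\sigma|\le a/2$. The function $\exp(\ep^{-1}\int_0^xv)$ solves $(A_1-h\sigma)u=0$ on $\R$ if
$$v-(h/\ep)v'=a\cos x+\sigma+(h/\ep^2)v^2.$$
The operator $(1-(h/\ep)\partial_x)^{-1}$ has norm $1$ on the algebras used for (\ref{eik}), and $h/\ep^2\to0$. So there is a real periodic solution, bounded in $C^\infty$, with $v=a\cos x+\sigma+o(1)$.

Then $v\ge a/10$ on $[0,\frac\pi4]$ and $v\le-a/10$ on $[\frac{3\pi}4,\pi]$. Multiply the exponential by a cutoff in $C_0^\infty((0,\pi))$ equal to $1$ on $[\frac\pi8,\frac{7\pi}8]$, and normalize. We get a quasimode of $A_1-h\sigma$ whose error in each $C^j$ is $\cO(h^{-C_j}e^{-c/\ep})=\cO(h^\infty)$.

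Take $\sigma=0$ and $\sigma=(e-e')/h$, and multiply by the eigenfunctions of $A_2$ for $e$ and $e'$ respectively. This gives orthonormal $u_1,u_2$ with $(P_\ep-e)u_j=\cO(h^\infty)$ in $C^\infty$, whose derivatives are polynomially bounded in $1/h$. The operator
$$R=-\sum_j\langle\cdot,u_j\rangle(P_\ep-e)u_j$$
is negligible. After replacing $Q$ by $Q+R/(i\ep)$, both $u_j$ are eigenfunctions for $e$.

(d). Let $Ju(x)=u(-x_1,x_2)$, and let $f\in C_0^\infty(\R;[0,1])$ equal $1$ on $[-1,2]$. Add the negligible selfadjoint operator $2\ep Jf(P)$ to $P$. Consider a pair of eigenfunctions $e^{\pm ikx_1}u(x_2)$ of the original $P$, with eigenvalue $\lambda$ and $k\ge1$. On their span, the new $P_\ep$ has the eigenvalues
$$\lambda\pm\ep\sqrt{4f(\lambda)^2-h^2k^2}.$$
If $\lambda\le2$, then $h^2k^2\le3$ and they are real. If $\lambda>2$, their real parts exceed $1$. The eigenvalues with $k=0$ are real.
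\end{proof}

\section{Spectral monodromy and classical monodromy}

\subsection{Definition of the spectral monodromy}

Fix a function $\ep=\ep(h)$, and let $\Sigma_h=\chi^{-1}(\sigma(P_\ep))\subset\R^2$. A lattice $\mathcal L\subset\R^2$ is the \emph{local lattice} of $\Sigma_h$ at $c$ if there are points $c_h\in\Sigma_h$, with $c_h=c+\cO(h)$, such that
$$h^{-1}(\Sigma_h-c_h)\to\mathcal L\quad\text{as }h\to0.$$
The convergence means that each point of $\mathcal L$ is a limit of points of these sets, and that they have no other accumulation point. The local lattice is unique if it exists. Indeed, for another choice $c_h'$, a subsequence of $(c_h'-c_h)/h$ converges to some $v\in\mathcal L$, and $\mathcal L-v=\mathcal L$.

\begin{defi}
A \emph{spectral bundle} over $U$ is a continuous family of lattices $(\mathcal L_c)_{c\in U}$ such that $\mathcal L_c$ is the local lattice of $\Sigma_h$ at almost every point $c$ of some dense open subset of $U$. Its class in $\check H^1(U,GL(2,\Z))$ is the \emph{spectral monodromy} $[\mathcal M_{sp}]$.
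\end{defi}

Two spectral bundles agree on a dense set, hence everywhere. So the bundle and its monodromy depend only on the sets $\Sigma_h$. For a pseudo-lattice in the sense of \cite{Ph1}, with leading charts $\tilde f_{\alpha,0}$, we have $\mathcal L_c=(d\tilde f_{\alpha,0}(c))^{-1}\Z^2$. The definition therefore extends the one given there.

\subsection{Relationship}

The classical monodromy $[\mathcal M_{cl}]$ is the class of the bundle of period lattices \cite{Du},
$$S_c=\{\tau\in\R^2:\exp(\tau_1H_p+\tau_2H_q)=\mathrm{id}\text{ on }\Lambda_c\}.$$
In a chart, the frequency ratio is $\omega=[\partial_{\xi_1}\varphi_1:\partial_{\xi_2}\varphi_1]\in\R\mathbb P^1$.

\begin{theo}\label{T4}
Let $P,Q$ satisfy (H1) and (H2), and let $h^N\le\ep(h)\le1$ for some $N$. Assume one of the following:
\begin{itemize}
\item[(1)] $\omega$ is not constant on any nonempty open set;
\item[(2)] one of the conditions (a), (b), (c) of Theorem \ref{T1} holds, with $\eta\to0$.
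\end{itemize}
Then the spectral bundle exists, and
$$\mathcal L_c=\{v\in\R^2:v\cdot\tau\in2\pi\Z\text{ for all }\tau\in S_c\},\qquad[\mathcal M_{sp}]={}^t[\mathcal M_{cl}]^{-1}.$$
In case (2), $\mathcal L_c$ is the local lattice at every $c\in U$. Moreover, over compact parts of the overlap of two charts, the integer labels $k=\zeta/h+\nu/4$ of each eigenvalue satisfy, for small $h$,
$$k^\alpha=M_{\alpha\beta}k^\beta,\qquad M_{\alpha\beta}=d(\varphi_\alpha^{-1}\circ\varphi_\beta)\in GL(2,\Z).$$
\end{theo}

\begin{proof}
Let $c=\varphi(\xi_c)$ be any point in case (2), or a Diophantine value in case (1). By Theorem \ref{T1} with $n=0$, or by Theorem \ref{T2}, the points of $\Sigma_h$ within $\cO(h)$ of $c$ are of the form $\psi_h(\zeta)+o(h)$ with $\zeta\in\Gamma_h$. All $\zeta$ with $\psi_h(\zeta)=c+\cO(h)$ occur, and $\psi_h\to\varphi$ in $C^1$.

Choose $\zeta_h\in\Gamma_h$ with $\psi_h(\zeta_h)=c+\cO(h)$. Then $\zeta_h\to\xi_c$, and for each $k\in\Z^2$,
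$$h^{-1}\big(\psi_h(\zeta_h+hk)-\psi_h(\zeta_h)\big)\to d\varphi(\xi_c)k.$$
Since $\psi_h$ is uniformly bi-Lipschitz, the local lattice at $c$ is $d\varphi(\xi_c)\Z^2$.

In case (1), the set where $d\omega\ne0$ is open and dense. On it $\omega$ is a submersion, so almost every point of it is Diophantine. Thus, in both cases, the lattices $d\varphi(\xi_c)\Z^2$ form the spectral bundle.

The joint flow on $\Lambda_c$ is $x\mapsto x+{}^td\varphi(\xi_c)\tau$, so $S_c=2\pi({}^td\varphi(\xi_c))^{-1}\Z^2$. This proves the duality. The transition matrices of the two bundles are therefore inverse transposes of each other.

It remains to compare the labels. Actions and Maslov indices are linear in the cycles, so $\xi^\alpha=M_{\alpha\beta}\xi^\beta$ and $\nu^\alpha=M_{\alpha\beta}\nu^\beta$. The proof of Theorem \ref{T1} gives
$$\lambda_\zeta=p_\ep(\zeta)+\big\langle hb+\tfrac12p_\ep''(\zeta)(w_0,w_0)\big\rangle+\cO(\ep h\eta).$$
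On a fixed torus, a change of chart acts linearly on the actions and affinely on the angles. By uniqueness in (\ref{eik}), $w_0$ transforms as a one-form. So the main term above depends only on the torus. The eigenvalues with labels $\zeta$ in the chart $\beta$ and $M_{\alpha\beta}\zeta$ in the chart $\alpha$ thus differ by $o(\ep h)$. Since eigenvalues are $c\ep h$-separated, they coincide.
\end{proof}

\begin{rema}
The last assertion gives, for the single operator $P_\ep$, transition maps between labellings of the whole spectrum, as in the affine monodromy of \cite{VN}. In \cite{Ph1} such maps were obtained only for normal operators.
\end{rema}

\end{document}
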